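\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{numclaim}[theorem]{Claim}
\newcommand{\cset}{\mathcal{C}}
\newcommand{\isoimp}{\mbox{\rm ISO-IMP}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\parallelnp}{\mathrm{P}_{||}^{\mathrm{NP}}}
\newcommand{\isoimpl}{\mathrel{\widetilde{\Rightarrow}}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Isomorphic Implication: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Bauland and Hemaspaandra classified the isomorphic implication problem
for every finite set of Boolean constraints, with and without constants:
it is in $\p$, or it is $\np$-complete, or it lies in $\parallelnp$ and is
hard for both $\np$ and $\conp$. We give a short proof of their theorem.
One reduction gives all the $\np$ lower bounds, and one reduction gives
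all the $\conp$ lower bounds. The only results we assume are Schaefer's
theorem and the strong $\np$-completeness of 3-Partition.
\end{abstract}

\section{Introduction}

The subgraph isomorphism problem asks whether the vertices of one graph
can be renamed so that it contains a second graph. For Boolean formulas,
the role of containment is played by implication: $S$ \emph{isomorphically
implies} $U$ if some permutation of the variables turns $S$ into a formula
that implies $U$. Writing each edge $\{i,j\}$ as a clause $x_i \vee x_j$
makes the graph problem a special case of the formula problem.

Bauland and Hemaspaandra~\cite{BH04} introduced this problem and studied it
in Schaefer's framework~\cite{Sch78}, in which formulas are conjunctions
built from a fixed finite set $\cset$ of constraints. Their work continues
that of B\"ohler et al.\ on equivalence and
isomorphism~\cite{BHRV02,BHRV03,BHRV04}. Their main theorem
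(Theorem~\ref{t:main} below) says that the problem is in $\p$ if $\cset$
can express only conjunctions of literals, and is $\np$-hard otherwise. It
is in $\np$ if $\cset$ is Schaefer, is $\conp$-hard otherwise, and can
always be solved with one round of queries to $\np$.

Most of the original proof concerns the lower bounds. For $\np$-hardness,
it first shows that every relevant constraint expresses one of ten
particular constraints. This step draws on the case analysis
of~\cite{BHRV03} and on a normal form for 2-affine constraints
from~\cite{BHRV04}. The ten constraints are then handled with a duality
lemma and variants of three reductions, one from subgraph isomorphism and
two from 3-Partition. The $\conp$-hardness is taken from the reductions
of~\cite{BHRV02}, which treat several classes of constraints separately and
rest on results of Creignou and H\'ebrard~\cite{CH97} about nontrivial
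satisfying assignments.

Later work offers other routes to problems that involve no renaming.
Schnoor and Schnoor~\cite{SS08} approach problems such as equivalence
through partial polymorphisms and Post's lattice. Jonsson, Lagerkvist, and
Osipov~\cite{JLO24} obtain the dichotomy for ordinary implication, under
Turing reductions, from a general study of ``alien'' constraints. Such
results do not give the $\np$ lower bound, which holds also in cases where
ordinary implication is in $\p$.

Our proof rests on three observations.
\begin{enumerate}
\item The reduction from 3-Partition that Bauland and Hemaspaandra use for
$x \oplus y$ needs only a binary constraint that is false somewhere and
true on two complementary pairs. So it works just as well for
$x \leftrightarrow y$ and for every 2-clause, and subgraph isomorphism is
not needed.
\item Since it does not matter which of these binary constraints we get,
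we can find one by a single minimal-counterexample argument. This argument
may start from \emph{any} satisfying tuple, and that freedom lets us do
without constants. It replaces the list of ten constraints and the results
from which the list was derived.
\item For $\conp$-hardness, it is enough to replace the constants of a
satisfiability instance by two variables and to add one fixed formula in
these variables. The variables need not be forced to their intended values.
\end{enumerate}

Several ingredients besides the 3-Partition construction are known.
Simulating constants by variables goes back to~\cite{Sch78}. The fixed
formula in the third observation is the usual device for adding constants
to a core (see~\cite{BJK05}). Counting satisfying assignments in order to
dispose of a permutation is done in~\cite{BHRV02,BH04}. Our upper bounds
are essentially those of~\cite{BHRV02,BH04}, with the census technique
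(see~\cite{Hem89}) written out; we include them so that the proof is
complete.

\section{Preliminaries}

Throughout, $\cset$ is a fixed finite set of constraints, and hardness
refers to polynomial-time many-one reductions. For a bit or a tuple of bits
$a$, we write $\ol{a}$ for its bitwise complement.

\begin{definition}
\begin{enumerate}
\item A \emph{constraint} is a function $C\colon\{0,1\}^k \to \{0,1\}$. An
\emph{application} of $C$ is an expression $C(z_1,\ldots,z_k)$ in which the
$z_i$ are variables, possibly repeated. In an application \emph{with
constants}, the $z_i$ may also be $0$ or $1$.
\item A \emph{$\cset$-formula} [with constants] is a finite set of
applications [with constants] of members of $\cset$, read as a conjunction.
Its satisfying assignments are called \emph{solutions}.
\end{enumerate}
\end{definition}

\begin{definition}
\begin{enumerate}
\item A constraint is \emph{trivial} if it is constant or equivalent to a
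conjunction of literals.
\item A constraint is \emph{Horn}, \emph{anti-Horn}, or \emph{bijunctive}
if it has a CNF whose clauses each contain at most one positive literal, at
most one negative literal, or at most two literals, respectively. It is
\emph{affine} if it is defined by a system of linear equations over
$\mathrm{GF}(2)$.
\item $\cset$ is \emph{Schaefer} if one of the four properties in part~2 is
shared by all its members.
\end{enumerate}
\end{definition}

\begin{definition}[\cite{BH04}]
Let $S$ and $U$ be formulas whose variables lie in a finite set $X$. We
write $S \isoimpl U$ if $\pi(S) \Rightarrow U$ for some permutation $\pi$
of $X$, where $\pi(S)$ is $S$ with each variable $x$ renamed $\pi(x)$.
Deciding whether $S \isoimpl U$ is the problem $\isoimp(\cset)$ for
$\cset$-formulas, and the problem $\isoimp_c(\cset)$ for $\cset$-formulas
with constants.
\end{definition}

Passing to the inverse permutation, we see that $S \isoimpl U$ if and only
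if $S \Rightarrow \pi(U)$ for some $\pi$. This is the form we will use.
Conventions about $X$ will not matter: our algorithms work for any given
$X$, and in our reductions $X$ is exactly the set of variables that occur.

We assume the following two classical theorems.

\begin{theorem}[\cite{Sch78}]\label{t:schaefer}
Satisfiability of $\cset$-formulas with constants is in $\p$ if $\cset$ is
Schaefer, and is $\np$-complete otherwise.
\end{theorem}

\begin{theorem}[\cite{GJ79}, Problem SP15]\label{t:partition}
The following problem is $\np$-complete. Given positive integers
$m, b, s_1,\ldots,s_{3m}$ in unary with $s_1+\cdots+s_{3m} = mb$, can the
list $s_1,\ldots,s_{3m}$ be divided into $m$ groups, each with sum $b$?
\end{theorem}

The usual statement of 3-Partition also requires $b/4 < s_r < b/2$ for all
$r$. We will not need this restriction.

\section{Complexity of the Isomorphic Implication Problem}

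Here is the theorem of Bauland and Hemaspaandra.

\begin{theorem}\label{t:main}
For every finite set $\cset$ of constraints, both $\isoimp(\cset)$ and
$\isoimp_c(\cset)$ are
\begin{enumerate}
\item in $\p$, if all members of $\cset$ are trivial;
\item $\np$-complete, if $\cset$ is Schaefer and has a nontrivial member;
\item $\np$-hard, $\conp$-hard, and in $\parallelnp$, if $\cset$ is not
Schaefer.
\end{enumerate}
\end{theorem}

Every instance without constants is also an instance with constants. So it
suffices to prove the upper bounds for $\isoimp_c(\cset)$ and the lower
bounds for $\isoimp(\cset)$.

\subsection{Upper bounds}

In this subsection, the input is a pair $S,U$ of $\cset$-formulas with
constants over $X$, and $k$ is the largest arity in $\cset$.

\begin{numclaim}\label{c:inNP}
$\isoimp_c(\cset) \in \np$ whenever $\cset$ is Schaefer.
\end{numclaim}

\begin{proof}
Guess $\pi$, and check that $S \Rightarrow A$ for each $A \in \pi(U)$. At
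most $2^k$ assignments to the variables of $A$ falsify $A$, and
$S \Rightarrow A$ holds if and only if substituting each of them into $S$
gives an unsatisfiable formula. By Theorem~\ref{t:schaefer}, this can be
tested in polynomial time.
\qed
\end{proof}

\begin{numclaim}\label{c:inTheta}
$\isoimp_c(\cset) \in \parallelnp$ for every $\cset$.
\end{numclaim}

\begin{proof}
There are at most $M = |\cset|(|X|+2)^k$ applications with constants over
$X$. Let $N$ be the set of those that $S$ does not imply. Then
$S \Rightarrow \pi(U)$ if and only if $\pi(U) \cap N = \emptyset$.
Membership in $N$ is certified by an assignment, so the following are $\np$
queries. We ask them in parallel for all $j$ with $0 \le j \le M$.
\begin{itemize}
\item Does $N$ have a subset of size $j$?
\item Are there a subset $N' \subseteq N$ of size $j$ and a permutation
$\pi$ with $\pi(U) \cap N' = \emptyset$?
\end{itemize}
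The largest $j$ for which the first answer is yes is $|N|$. For this $j$,
the second query asks exactly whether $S \isoimpl U$.
\qed
\end{proof}

\begin{numclaim}\label{c:inP}
$\isoimp_c(\cset) \in \p$ whenever all members of $\cset$ are trivial.
\end{numclaim}

\begin{proof}
In polynomial time, each of $S$ and $U$ can be either recognized as
unsatisfiable or rewritten as a consistent set of literals. If $S$ is
unsatisfiable, accept. If only $U$ is unsatisfiable, reject. Otherwise,
$S \Rightarrow \pi(U)$ means that $\pi(U) \subseteq S$ as sets of literals.
Neither set contains a variable with both signs, so such a $\pi$ exists if
and only if $U$ has no more positive literals than $S$ and no more negative
literals than $S$.
\qed
\end{proof}

\subsection{Lower bounds}

We reserve two variables $f$ and $t$ to stand in for the constants. If $e$
is a tuple or a formula, then $e^*$ is the result of replacing every $0$ in
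$e$ by $f$ and every $1$ by $t$.

Call a binary constraint $B$ \emph{linking} if it is false on some pair and
$B(\alpha,\beta) = B(\ol{\alpha},\ol{\beta}) = 1$ for some bits
$\alpha,\beta$. The next lemma is all we need to know about nontrivial
constraints.

\begin{lemma}\label{l:link}
For every nontrivial constraint $C$, there is a $\{C\}$-formula $G(x,y)$
without constants such that
\[ G(x,y) \;\equiv\; L \wedge B(x,y), \]
where $B$ is linking and $L$ is one of $1$, $\ol{f}$, $t$,
$\ol{f} \wedge t$. The variables of $G(x,y)$ are $x$, $y$, and those
of $L$.
\end{lemma}

\begin{proof}
Let $k$ be the arity of $C$. Choose a tuple $a$ with $C(a)=1$, taking
$a \in \{0^k,1^k\}$ if this is possible.

Suppose first that $C(\ol{a})=1$. If $a \notin \{0^k,1^k\}$, then $C(a^*)$
is equivalent to $f \oplus t$. If $a \in \{0^k,1^k\}$, take any $c$ with
$C(c)=0$; then $C(c^*)$ is true when $f=t$ and false when $(f,t)=(0,1)$.
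Either way, a single application defines a linking constraint. Rename its
variables $x,y$ and let $L=1$.

Now suppose that $C(\ol{a})=0$. Under any assignment, $a^*$ evaluates to
$a$, $\ol{a}$, $0^k$, or $1^k$, and by the choice of $a$, none of these
other than $a$ satisfies $C$. Thus $C(a^*)$ is equivalent to the
conjunction $L$ that contains $\ol{f}$ if $0$ occurs in $a$, and contains
$t$ if $1$ occurs in $a$. In other words, we can simulate every constant
that occurs in $a$.

Call $D \subseteq \{1,\ldots,k\}$ \emph{good} if $a$ still satisfies $C$
after the bits in positions $D$ are flipped, and let
$I = \{i \mid \{i\} \text{ is good}\}$. The statement
\begin{equation}\label{e:good}
D \text{ is good} \iff D \subseteq I
\end{equation}
holds when $|D| \le 1$. It does not hold for all $D$, for then $C$ would be
the conjunction of literals that says ``agree with $a$ outside $I$.'' Let
$D$ be a minimal set for which (\ref{e:good}) fails. Since $|D| \ge 2$, we
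can split $D$ into nonempty parts $D_1$ and $D_2$ such that $a$ has a
single value on each part: split by value if both values occur in $D$, and
arbitrarily otherwise.

Let $w$ be the tuple obtained from $a$ by writing $x$ in positions $D_1$
and $y$ in positions $D_2$, and let $B(x,y) = C(w)$. The four inputs of $B$
correspond to flipping $\emptyset$, $D$, $D_1$, and $D_2$. The first two of
these inputs are complementary, and so are the last two. By minimality,
(\ref{e:good}) holds for $D_1$ and $D_2$. Hence:
\begin{itemize}
\item If $D \subseteq I$, then $D_1$ and $D_2$ are good, and $D$ is not.
\item If $D \not\subseteq I$, then $\emptyset$ and $D$ are good, and at
least one of $D_1,D_2$ is not.
\end{itemize}
So $B$ is linking. Every constant in $w$ occurs in $a$, and therefore
$G(x,y) = \{C(a^*),\, C(w^*)\}$ is equivalent to $L \wedge B(x,y)$.
\qed
\end{proof}

For example, if $C$ says that exactly one of its three arguments is true,
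we may take $a = 100$ and $D = \{1,2\}$. This gives
$\{C(t,f,f),\, C(x,y,f)\} \equiv \ol{f} \wedge t \wedge (x \oplus y)$.

\subsection{The two reductions}

The first reduction packs small complete bipartite graphs into larger
ones, with a copy of $G$ on every edge.

\begin{numclaim}\label{c:NPhard}
$\isoimp(\cset)$ is $\np$-hard whenever $\cset$ has a nontrivial member.
\end{numclaim}

\begin{proof}
Take $G$, $L$, and $B$ from Lemma~\ref{l:link}. Let $Z$ be the set of
variables of $L$, and fix $\alpha,\beta$ with
$B(\alpha,\beta) = B(\ol{\alpha},\ol{\beta}) = 1$.

Let $m,b,s_1,\ldots,s_{3m}$ be an instance of the problem in
Theorem~\ref{t:partition}, and let $n = mb$. For a partition $R$ of
$\{1,\ldots,n\}$ into blocks, define
\[ S_R \;=\; \bigcup_{r \in R}\ \bigcup_{i,j \in r} G(x_i,y_j). \]
All copies of $G$ share the variables in $Z$, so the variables of $S_R$ are
$x_1,\ldots,x_n$, $y_1,\ldots,y_n$, and those in $Z$. For a block $r$,
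write $V_r = \{x_i,y_i \mid i \in r\}$.

Let $P$ be a partition into $m$ blocks of size $b$, and let $Q$ be a
partition into blocks of sizes $s_1,\ldots,s_{3m}$. The numbers are unary,
so $S_P$ and $S_Q$ can be built in polynomial time. We show that the list
can be divided as required if and only if $S_P \isoimpl S_Q$.

If the list can be divided, then some permutation $\sigma$ of
$\{1,\ldots,n\}$ maps each block of $Q$ into a block of $P$. Let $\pi$ fix
the variables in $Z$ and send $x_i$ to $x_{\sigma(i)}$ and $y_i$ to
$y_{\sigma(i)}$. Then $\pi(S_Q) \subseteq S_P$, and so
$S_P \Rightarrow \pi(S_Q)$.

Conversely, suppose that $S_P \Rightarrow \pi(S_Q)$. We get a solution of
$S_P$ by satisfying $L$ and then, independently for each block $p \in P$,
setting either $(x_i,y_i) = (\alpha,\beta)$ for all $i \in p$ or
$(x_i,y_i) = (\ol{\alpha},\ol{\beta})$ for all $i \in p$. Consequently,
over the solutions of $S_P$,
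\begin{enumerate}
\item[(i)] each variable outside $Z$ takes both values, and
\item[(ii)] two variables from different sets $V_p$, $p \in P$, take all
four pairs of values.
\end{enumerate}
Since $S_P \Rightarrow \pi(L)$, each variable in $\pi(Z)$ takes only one
value. By (i), $\pi(Z) = Z$, so $\pi$ permutes the remaining variables
among themselves.

Let $q \in Q$. For all $i,j \in q$ we have
$S_P \Rightarrow B(\pi(x_i),\pi(y_j))$. As $B$ is false on some pair, (ii)
shows that $\pi(x_i)$ and $\pi(y_j)$ lie in the same set $V_p$. The edges
$\{x_i,y_j\}$ with $i,j \in q$ form a connected graph on $V_q$, so all of
$\pi(V_q)$ lies in one set $V_p$. Each of the $m$ sets $V_p$ is therefore a
disjoint union of sets $\pi(V_q)$. Since $|V_p| = 2b$ and
$|\pi(V_q)| = 2|q|$, this divides $s_1,\ldots,s_{3m}$ into $m$ groups with
sum $b$.
\qed
\end{proof}

The second reduction starts directly from Schaefer's theorem.

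\begin{numclaim}\label{c:coNPhard}
$\isoimp(\cset)$ is $\conp$-hard whenever $\cset$ is not Schaefer.
\end{numclaim}

\begin{proof}
Some $C_0 \in \cset$ is not constant. Fix tuples $a_0$ and $c$ with
$C_0(a_0) = 1$ and $C_0(c) = 0$, and let
\[ A = C_0(c^*), \qquad
   K = \{\, C(a^*) \mid C \in \cset \text{ and } C(a) = 1 \,\}. \]
Given a $\cset$-formula $F$ with constants in which $f$ and $t$ do not
occur, let
\[ S = F^* \cup K, \qquad U = S \cup \{A\}. \]
These formulas contain no constants. By Theorem~\ref{t:schaefer}, it
suffices to show that $S \isoimpl U$ if and only if $F$ is unsatisfiable.

First, $S \isoimpl U$ if and only if $S \Rightarrow A$. Indeed, if
$S \Rightarrow A$, then the identity permutation works. If not, then $U$
has fewer solutions than $S$. The same is then true of every $\pi(U)$, so
$S$ cannot imply $\pi(U)$.

It remains to show that $F$ is satisfiable if and only if some solution of
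$S$ falsifies $A$. A solution of $F$, extended by $(f,t) = (0,1)$,
satisfies $S$ and falsifies $A$. Conversely, let $\tau$ satisfy $S$ and
falsify $A$. Then $\tau(f) \ne \tau(t)$, since otherwise $A$ would have the
same value as $C_0(a_0^*) \in K$. If $\tau$ sets $(f,t) = (0,1)$, then
$\tau$ satisfies $F$. If $\tau$ sets $(f,t) = (1,0)$, then the fact that
$\tau$ satisfies $K$ says that $C(\ol{a}) = 1$ whenever $C \in \cset$ and
$C(a) = 1$. Complementing all values of $\tau$ therefore gives another
solution of $F^*$. This solution sets $(f,t) = (0,1)$, and so it
satisfies $F$.
\qed
\end{proof}

Theorem~\ref{t:main} now follows. Part~1 is Claim~\ref{c:inP}, and part~2
is given by Claims~\ref{c:inNP} and~\ref{c:NPhard}. Trivial constraints are
bijunctive, so a set that is not Schaefer has a nontrivial member. Hence
part~3 is given by Claims~\ref{c:inTheta}, \ref{c:NPhard},
and~\ref{c:coNPhard}.

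\section{Open Problems}

Bauland and Hemaspaandra conjecture that the problems in part~3 of
Theorem~\ref{t:main} are $\parallelnp$-complete, and in a separate theorem
they confirm this for certain sets of constraints~\cite{BH04}. We have not
addressed that conjecture. Since Claims~\ref{c:NPhard}
and~\ref{c:coNPhard} each use one construction for all sets that are not
Schaefer, it is natural to ask whether the two constructions can be
combined to prove it.

\begin{thebibliography}{BHRV04}

\bibitem[BH04]{BH04}
M.~Bauland and E.~Hemaspaandra.
\newblock Isomorphic implication.
\newblock arXiv:cs/0412062, December 2004.
\newblock Journal version in {\em Theory of Computing Systems}, 44, 2009.
Our comparisons refer to the arXiv version.

\bibitem[BHRV02]{BHRV02}
E.~B{\"o}hler, E.~Hemaspaandra, S.~Reith, and H.~Vollmer.
\newblock Equivalence and isomorphism for {B}oolean constraint
satisfaction.
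\newblock In {\em CSL 2002}, LNCS 2471, pages 412--426. Springer, 2002.
\newblock arXiv:cs/0202036.

\bibitem[BHRV03]{BHRV03}
E.~B{\"o}hler, E.~Hemaspaandra, S.~Reith, and H.~Vollmer.
\newblock The complexity of {B}oolean constraint isomorphism.
\newblock arXiv:cs/0306134, 2003. Revised 2004.

\bibitem[BHRV04]{BHRV04}
E.~B{\"o}hler, E.~Hemaspaandra, S.~Reith, and H.~Vollmer.
\newblock The complexity of {B}oolean constraint isomorphism.
\newblock In {\em STACS 2004}, LNCS 2996, pages 164--175. Springer, 2004.

\bibitem[BJK05]{BJK05}
A.~Bulatov, P.~Jeavons, and A.~Krokhin.
\newblock Classifying the complexity of constraints using finite algebras.
\newblock {\em SIAM Journal on Computing}, 34(3):720--742, 2005.

\bibitem[CH97]{CH97}
N.~Creignou and J.-J.~H{\'e}brard.
\newblock On generating all solutions of generalized satisfiability
problems.
\newblock {\em RAIRO Informatique Th\'eorique et Applications},
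31(6):499--511, 1997.

\bibitem[GJ79]{GJ79}
M.~Garey and D.~Johnson.
\newblock {\em Computers and Intractability: A Guide to the Theory of
NP-Completeness}.
\newblock W.~H. Freeman, 1979.

\bibitem[Hem89]{Hem89}
L.~Hemachandra.
\newblock The strong exponential hierarchy collapses.
\newblock {\em Journal of Computer and System Sciences}, 39(3):299--322,
1989.

\bibitem[JLO24]{JLO24}
P.~Jonsson, V.~Lagerkvist, and G.~Osipov.
\newblock {CSPs} with few alien constraints.
\newblock In {\em CP 2024}, LIPIcs 307, article 15, 2024.
\newblock arXiv:2408.12909.

\bibitem[Sch78]{Sch78}
T.~Schaefer.
\newblock The complexity of satisfiability problems.
\newblock In {\em STOC 1978}, pages 216--226. ACM, 1978.

\bibitem[SS08]{SS08}
H.~Schnoor and I.~Schnoor.
\newblock Partial polymorphisms and constraint satisfaction problems.
\newblock In {\em Complexity of Constraints}, LNCS 5250, pages 229--254.
Springer, 2008.

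\end{thebibliography}

\end{document}
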